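# Toric integrable geodesic flows: the complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the closed manifolds that admit a toric integrable geodesic flow, answering a question of Lerman and Shirokova. Up to diffeomorphism they are the tori, $S^2$, $\mathbb{RP}^2$ and the three-dimensional lens spaces. In dimension at least four, every toric integrable Riemannian manifold is a flat torus. We also prove a Bott–Samelson dichotomy for geodesic flows carried by a torus action of any rank $k\ge3$. Finally, in dimension at least three, we show that integrable geodesic flows with only elliptic singularities are toric integrable. The proofs start from Lerman's convexity theorem for contact moment maps.

## 1. Introduction

Throughout, $Q$ is a closed connected manifold of dimension $n\ge2$, and $\pi:Y=T^*Q\setminus 0\to Q$ is its punctured cotangent bundle. Let $\lambda=p\,dq$ and $\omega=d\lambda$. A *homogeneous action* of a torus $T$ is an effective symplectic action on $Y$ that commutes with fibre dilations. Equivalently, it is an effective contact action on the cosphere bundle $S^*Q=Y/\mathbb R_+$.

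Given a Riemannian metric, let $H=|p|^2/2$ and let $\varphi^t$ be the geodesic flow on $Y$. Following Toth and Zelditch [TZ], the flow is *toric integrable* if $H$ is invariant under a homogeneous action of an $n$-torus.

Lerman and Shirokova [LS] asked which manifolds admit such a flow. Lerman [L2] expected no examples beyond tori and low-dimensional spheres (and, implicitly, their quotients). The previous results are as follows.

* Toric integrable metrics on the standard torus are flat [LS].
* Lee [Le] treated dimension three.
* Lee and Tolman [LT, Corollary 1] proved that $Q$ is *homeomorphic* to a torus if $\pi_1(Q)$ is infinite or $n\neq3$ is odd. They also showed that $Q$ is diffeomorphic to $S^2$, $\mathbb{RP}^2$ or a lens space if $n\le3$ and $\pi_1(Q)$ is finite.

Lee and Tolman left two problems open. The first is the case of even $n\ge4$ and finite fundamental group. They point out that it is open even for $S^2\times S^2$, whose cosphere bundle has the integral cohomology groups of a contact toric manifold. The second is whether exotic tori can occur. We settle both.

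**Theorem A.** *$Q$ admits a metric with toric integrable geodesic flow if and only if it is diffeomorphic to a torus, $S^2$, $\mathbb{RP}^2$, or a three-dimensional lens space (including $S^3$). If $n\ge4$, every such metric makes $Q$ a flat torus.*

The obstruction for finite fundamental group involves no metric, so it also applies to Finsler and Reeb flows.

**Theorem B.** *If $n\ge4$ and $\pi_1(Q)$ is finite, then $S^*Q$ with its standard contact structure admits no effective contact action of an $n$-torus.*

Say that an action *carries* the geodesic flow if $\varphi^t(y)\in T\cdot y$ for all $y$ and $t$. Toric integrability is the case $\dim T=n$. If $\dim T=1$, all geodesics are closed, and the classical Bott–Samelson theorem applies. We write CROSS for a simply connected compact rank one symmetric space.

**Theorem C.** *Suppose that a homogeneous action of a torus of dimension $k\ge3$ carries the geodesic flow of $Q$. Then exactly one of the following holds.*

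1. *$Q$ is a flat torus and $k=n$.*
2. *$\pi_1(Q)$ is finite, and the universal cover of $Q$ has the integral cohomology ring of a CROSS.*

We make no claim for $k=2$, where contact moment cones need not be convex.

The last result assumes no group action. Let $F=(H,f_2,\dots,f_n):Y\to\mathbb R^n$ have smooth, positively homogeneous, Poisson commuting components. Call $F$ *elliptic* if each of its critical points is nondegenerate, in the sense of Eliasson, and has only elliptic components.

**Theorem D.** *If $n\ge3$ and $F$ is elliptic, then the geodesic flow is toric integrable.*

Thus, if $n\ge4$ and $Q$ is not a flat torus, every such integrable system $F$ with nondegenerate singularities has a singular point with a hyperbolic or focus-focus component.

**Method.** Lerman [L1] showed, by a local-to-global argument on the sphere of directions, that a nowhere vanishing contact moment map of a torus of dimension at least three has connected fibres and a convex image cone. A convex cone either lies in a half-space or is the whole space. We turn this alternative into geometry on $Q$.

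A half-space produces a positive loop of contactomorphisms, and the contact Bott–Samelson theorem of [FLS] applies. In the toric case this leaves room for at most $n+1$ facets, and we exclude those cones by characteristic classes. If the cone is the whole space, connectedness of the fibres makes $H$ a function on it. This function must be monotone in the direction of the Maslov class, which forces that class to vanish and the metric to be flat. In Theorem D, convexity provides a fixed vector for the monodromy, and this forces the monodromy to be trivial.

## 2. Notation and quoted results

For a homogeneous action of $T$, let $\mathfrak t$ be the Lie algebra, $\mathfrak t_{\mathbb Z}=\ker\exp$, and $w_Y$ the vector field generated by $w\in\mathfrak t$. The action preserves $\lambda$. Its moment map and moment cone are defined by
$$\langle\Phi,w\rangle=\lambda(w_Y),\qquad C=\Phi(Y)\cup\{0\}\subset\mathfrak t^*.$$
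The map $\Phi$ is invariant and homogeneous of degree one, and $w_Y$ is the Hamiltonian vector field of $\langle\Phi,w\rangle$. The action is free on a dense open set and its orbits are isotropic, so $\dim T\le n$. For $n\ge3$ we identify $\pi_1(Y)$ with $\pi_1(Q)$. When a metric is given, we put $M=\{|p|=1\}$.

We use the following published results.

**(Q1) Convexity** [L1, Theorem 1.2]. If $\dim T\ge3$ and $0\notin\Phi(Y)$, then the fibres of $\Phi$ are connected and $C$ is a convex rational polyhedral cone. In particular, either $C=\mathfrak t^*$, or $\langle\Phi,w\rangle\ge0$ for some nonzero $w\in\mathfrak t_{\mathbb Z}$.

**(Q2) The toric case** [L2, Lemma 2.12 and Theorem 2.18]. Let $\dim T=n\ge3$. Then $0\notin\Phi(Y)$, and the fibre over each nonzero interior point of $C$ is a single free orbit.

If moreover $n\ge4$ and $\pi_1(Y)$ is finite, then $C$ contains no line [LT, Theorem 2.1 and its proof]. In that case, by [L3, §2], $Y$ is symplectomorphic to a quotient $Z/K$. Here $K$ is a closed subgroup of the standard torus acting on $\mathbb C^{n+\dim K}$, and $Z$ is the zero level of its quadratic moment map with the origin removed. The group $K$ acts freely on $Z$, and
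$$\pi_0(K)\cong\pi_1(Y),\qquad \pi_1(K)\cong\pi_2(Y).$$

**(Q3) Contact Bott–Samelson theorem** [FLS, Theorem 1.13]. If there is a positive Legendrian isotopy in $S^*Q$ from a fibre $S^*_qQ$ to itself, then $\pi_1(Q)$ is finite and the universal cover has the integral cohomology ring of a CROSS.

**(Q4) Morse and Maslov indices** [A, D]. The Levi-Civita connection identifies $TY$ with $\pi^*TQ\otimes\mathbb C$. The argument of $\det^2$ then defines a continuous map $\Theta$ from the bundle of Lagrangian subspaces of $TY$ to $\mathbb R/\mathbb Z$.

For $y\in M$ and a Lagrangian $\ell\subset T_yY$, let $\Delta_\tau(\ell)$ be the increment over $[0,\tau]$ of a continuous lift of $t\mapsto\Theta(d\varphi^t\ell)$. Let $\operatorname{ind}(y,\tau)$ be the Morse index, with fixed endpoints, of the geodesic $\pi\varphi^t(y)$, $0\le t\le\tau$. With the appropriate sign of $\Theta$,
$$|\Delta_\tau(\ell)-\operatorname{ind}(y,\tau)|\le c_n,$$
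where $c_n$ depends only on $n$. For vertical $\ell$ this is the Morse index theorem, and changing $\ell$ changes $\Delta_\tau$ by a bounded amount.

**(Q5) Hopf conjecture** [BI]. A Riemannian metric without conjugate points on the standard torus is flat.

## 3. Cones contained in a half-space

**Proposition 3.1.** *Suppose a homogeneous action satisfies $\langle\Phi,w\rangle\ge0$ for some nonzero $w\in\mathfrak t_{\mathbb Z}$. Then $\pi_1(Q)$ is finite and the universal cover has the integral cohomology ring of a CROSS.*

*Proof.* We make a nonnegative loop positive by composing conjugates, as in [EP].

The function $f=\langle\Phi,w\rangle$ is not identically zero, because the action is effective. Cotangent lifts of diffeomorphisms of $Q$ act transitively on the compact manifold $S^*Q$. So there are such lifts $\psi_1,\dots,\psi_r$ for which the functions $f_i=f\circ\psi_i^{-1}\ge0$ have no common zero.

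The Hamiltonian flow $\rho^i_t$ of $f_i$ is $1$-periodic and preserves $\lambda$. The loop $\sigma_t=\rho_t^1\circ\dots\circ\rho^r_t$ is generated by the homogeneous Hamiltonian
$$G_t=\sum_{i=1}^r f_i\circ(\rho_t^1\circ\dots\circ\rho_t^{i-1})^{-1}.$$
Suppose $G_t(y)=0$. Then every summand vanishes at $y$. In particular $y$ is a minimum of $f_1$, so it is fixed by $\rho^1_t$. The second summand then gives $f_2(y)=0$. Inductively all $f_i$ vanish at $y$, a contradiction.

Hence $G_t>0$, and $\sigma_t$ descends to a positive loop of contactomorphisms of $S^*Q$. Apply (Q3) to $\sigma_t(S_q^*Q)$. ∎

## 4. The full cone, and the proof of Theorem C

We begin with a covering lemma in the spirit of Taimanov [T].

**Lemma 4.1.** *Let $Q'\to Q$ be a connected Riemannian covering, and let $Y'=T^*Q'\setminus0$. Suppose $M$ is covered by open sets $O\subset Y$, each with a torus action such that*

* *every flow line of $\varphi^t$ through a point of $O$ lies in one orbit;*
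* *every lift to $Y'$ of a loop $t\mapsto\exp(tw)\cdot y$, with $w\in\mathfrak t_{\mathbb Z}$ and $t\in[0,1]$, is closed.*

*Then these actions lift to the preimages of the sets $O$, and $Q'$ is compact.*

*Proof.* The action of the vector group $\mathfrak t$ lifts, and $\mathfrak t_{\mathbb Z}$ acts trivially by the second hypothesis.

Cover $M$ by finitely many compact sets, each contained in some $O$ and invariant under its torus. Two points of a lifted orbit over one of these sets are joined by a path $\exp(tw)\cdot y'$, $0\le t\le1$, with $w$ in a fixed bounded fundamental domain. The projections of these paths to $Q'$ have uniformly bounded length.

By the first hypothesis, each unit speed geodesic of $Q'$ lies in the projection of one such orbit. By Hopf–Rinow any two points of $Q'$ lie on a geodesic. So $Q'$ is bounded and complete, hence compact. ∎

For the rest of this section, a homogeneous action of a torus $T$ of dimension $k\ge3$ carries the geodesic flow.

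Only finitely many isotropy algebras $\mathfrak s\subset\mathfrak t$ occur. Let $W\subset\mathfrak t^*$ be the union of $\{0\}$ and the annihilators $\mathfrak s^\circ$ of the nonzero ones, and put $U=Y\setminus\Phi^{-1}(W)$. A point with isotropy algebra $\mathfrak s$ is mapped by $\Phi$ into $\mathfrak s^\circ$. So on $U$ the action is locally free and $\Phi$ is a submersion. The set $U$ is dense, because $\Phi$ is a submersion on the dense open set of free orbits. It is also invariant under dilations.

**Lemma 4.2.** *We have $0\notin\Phi(Y)$, and $H=h\circ\Phi$ for a continuous function $h:C\setminus0\to(0,\infty)$, homogeneous of degree two. The function $h$ is smooth on the open set $C\setminus W$, and*
$$\varphi^t(y)=\exp\big(t\,dh_{\Phi(y)}\big)\cdot y\qquad(y\in U).\tag{1}$$

*Proof.* For each $y$ there is $u\in\mathfrak t$ with $X_H(y)=u_Y(y)$. Hence
$$\langle\Phi(y),u\rangle=\lambda(X_H(y))=2H(y)>0,\qquad dH_y=\langle d\Phi_y,u\rangle.\tag{2}$$
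So $\Phi$ never vanishes, and (Q1) applies.

The points with a given isotropy algebra $\mathfrak s$ form a symplectic submanifold $Y_{\mathfrak s}$, and $\Phi:Y_{\mathfrak s}\to\mathfrak s^\circ$ is a submersion. Thus each fibre of $\Phi$ is a countable union of connected submanifolds. By (2), $H$ is constant on each of them. The fibre is connected by (Q1), and $H$ takes countably many values on it, so $H$ is constant on it.

This defines $h$. It is continuous because $\Phi:Y\to C\setminus0$ is proper and surjective. It is smooth on $C\setminus W=\Phi(U)$ because $\Phi|_U$ is a submersion. Formula (1) follows, since $\Phi$ is constant along the flow. ∎

In particular $T$ commutes with $\varphi^t$. By (1), every $y\in U$ is *recurrent*: $\varphi^{t_j}(y)\to y$ for some sequence $t_j\to\infty$.

The next lemma computes the asymptotic Maslov index. See [CGIP] for its general relation to conjugate points.

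**Lemma 4.3.** *There is $\mu\in\mathfrak t^*$ such that, for each $y\in U\cap M$,*
$$\operatorname{ind}(y,\tau)=\tau\,\langle\mu,dh_{\Phi(y)}\rangle+O(1)\qquad(\tau\to\infty).$$

*Proof.* For any Lagrangian $\ell\subset T_yY$, lift $w\mapsto\Theta(\exp(w)_*\ell)$ to a continuous function $\theta:\mathfrak t\to\mathbb R$. There is an integral $\mu\in\mathfrak t^*$ such that $\theta-\mu$ is $\mathfrak t_{\mathbb Z}$-periodic, hence bounded. The bundle of Lagrangian subspaces is connected, so $\mu$ does not depend on $(y,\ell)$.

Now let $y\in U\cap M$, $a=\Phi(y)$ and $u=dh_a$. Choose $\ell$ containing the isotropic space $\mathfrak t\cdot y$. Then
$$\ell\subset(\mathfrak t\cdot y)^\omega=T_y\Phi^{-1}(a).$$
On $\Phi^{-1}(a)$ the maps $\varphi^t$ and $\exp(tu)$ agree, so $d\varphi^t\ell=\exp(tu)_*\ell$. Therefore
$$\Delta_\tau(\ell)=\theta(\tau u)-\theta(0)=\tau\langle\mu,u\rangle+O(1).$$
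Apply (Q4). ∎

**Proposition 4.4.** *If $C=\mathfrak t^*$, then $k=n$ and $Q$ is a flat torus.*

*Proof.* **Step 1: $\mu=0$.** Morse indices are nonnegative, so Lemma 4.3 gives $\langle\mu,dh\rangle\ge0$ on $\mathfrak t^*\setminus W$.

Suppose $\mu\ne0$, and choose $a\notin W\cup\mathbb R\mu$. The line $a+\mathbb R\mu$ misses the origin and meets $W$ in finitely many points. So $s\mapsto h(a+s\mu)$ is continuous and has nonnegative derivative outside a finite set. Hence it is nondecreasing. But $h$ is positive, continuous and homogeneous of degree two, so $h(a+s\mu)\to+\infty$ as $s\to-\infty$. This is a contradiction.

**Step 2: there are no conjugate points.** Otherwise, for some $L>0$, the open set
$$N=\{y\in M:\operatorname{ind}(y,L)>0\}$$
is nonempty. Choose $y\in N\cap U$. By recurrence, its geodesic contains infinitely many segments of positive index over disjoint time intervals. Thus $\operatorname{ind}(y,\tau)\to\infty$. This contradicts Lemma 4.3 and Step 1.

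**Step 3: for $y\in U\cap M$, the map $T\to Q$, $g\mapsto\pi(g\cdot y)$, is an immersion.** Let $0\ne w\in\mathfrak t$. Since $T$ commutes with the flow,
$$J(t)=d\pi\big(w_Y(\varphi^ty)\big)$$
is a Jacobi field along the geodesic of $y$. It is nontrivial because $w_Y(y)\ne0$. Its derivative $J'$ is bounded, since it is the vertical component of $w_Y$ along a compact orbit. We must show that $J(0)\ne0$.

Suppose $J(0)=0$. By recurrence, $|J(t_j)|\to0$ for some sequence $1<t_j\to\infty$. Define a field $V_j$ along the geodesic as follows. On $[0,t_j]$ it equals $J$. On $[t_j,t_j+1]$ it is the parallel extension of $J(t_j)$ multiplied by $t_j+1-t$. Elsewhere it is zero. The index form $I$ satisfies
$$I(V_j,V_j)=\langle J'(t_j),J(t_j)\rangle+O(|J(t_j)|^2)\longrightarrow0.$$
Choose a smooth field $E$ supported in $[-1,1]$ with $E(0)=J'(0)$. Integration by parts gives $I(V_j,E)=-|J'(0)|^2$. By Step 2, $I$ is positive semidefinite on compactly supported fields, so
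$$|J'(0)|^4\le I(V_j,V_j)\,I(E,E)\longrightarrow0.$$
Hence $J\equiv0$, a contradiction. The same argument applies at every point of the orbit.

**Step 4: conclusion.** Let $A\subset\pi_1(Y)=\pi_1(Q)$ be the image of $\pi_1(T)$ under an orbit map. As for any action of a connected group, $A$ is central. By Lemma 4.1 with $O=Y$, the cover $Q'$ with fundamental group $A$ is compact. By Step 2 it is aspherical. The finitely generated abelian group $A$ is therefore $\mathbb Z^n$. So $k\ge n$, and hence $k=n$.

By Step 3, $T\to Q$ is a finite smooth covering. The pulled-back metric on $T$ has no conjugate points, so it is flat by (Q5). Thus $Q$ is flat. By Bieberbach's theorem, the central finite-index subgroup $A$ contains translations spanning $\mathbb R^n$. Every element of $\pi_1(Q)$ commutes with these translations, so it is itself a translation. Hence $Q$ is a flat torus. ∎

*Proof of Theorem C.* By Lemma 4.2 and (Q1), either Proposition 3.1 or Proposition 4.4 applies. The two conclusions are mutually exclusive. ∎

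## 5. Proof of Theorem B

We need an elementary lemma.

**Lemma 5.1.** *Let $m\ge2$, and let $a_1,\dots,a_m,b_1,\dots,b_{m+1}$ be positive integers with $\gcd(a_i,b_j)=1$ for all $i,j$ and $\prod a_i=m+1$. Suppose that*
$$P(t)=\prod_i(1+a_it)\prod_j(1-b_jt)$$
*has no terms of odd degree less than $m$. Then, up to order, either*
$$m=2,\ a=(3,1),\ b=(2,1,1),\qquad\text{or}\qquad m=3,\ a=(4,1,1),\ b=(3,1,1,1).$$

*Proof.* We have $P(t)\equiv P(-t)\pmod{t^m}$. Taking logarithms gives $\sum a_i^s=\sum b_j^s$ for odd $s<m$. Put $e=\sum(a_i-1)$. Then
$$\sum(b_j-1)=e-1,\tag{3}$$
$$\sum(a_i^3-a_i)=\sum(b_j^3-b_j)\qquad\text{if }m\ge4.\tag{4}$$
Let $\alpha\ge1$ be the number of $a_i>1$, and $\beta$ the number of $b_j>1$.

*Case $\alpha=1$.* Here $a=(m+1,1,\dots,1)$ and $\sum(b_j-1)=m-1$. For $m=2,3$, this and coprimality give the two listed solutions. For $m\ge4$, every $b_j\le m$, so
$$\sum(b_j-1)b_j(b_j+1)\le(m-1)m(m+1)<m(m+1)(m+2)=\sum(a_i^3-a_i).$$
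This contradicts (4).

*Case $\alpha\ge2$.* Write $m+1=a_1a'$ with $a_1,a'\ge2$. Then
$$e\le(a_1-1)+(a'-1)\le(m+1)/2,$$
so (3) gives $2\beta-1<m$.

Write $P=(1-t^2)^cP_0$ with $c=\min(m-\alpha,\,m+1-\beta)$. The degree of $P_0$ is the odd number $\max(2\alpha+1,2\beta-1)$. Hence $P_0(t)-P_0(-t)$ is a nonzero polynomial of that degree. It is divisible by $t^m$, so $2\alpha+1\ge m$. Therefore
$$2^\alpha\le m+1\le2\alpha+2.$$
It follows that the entries of $a$ greater than $1$ are $(2,2)$, $(2,3)$ or $(2,2,2)$. By (3), $\sum(b_j-1)$ is then $1$, $2$ or $2$, respectively.

In the first case some $b_j=2$, and in the second some $b_j\in\{2,3\}$. Both contradict coprimality. In the third case $m=7$, and coprimality forces $b=(3,1,\dots,1)$. Then (4) reads $18=24$, which is false. ∎

*Proof of Theorem B.* Suppose such an action exists. After replacing $T$ by a finite cover and dividing by the kernel, it lifts to the cosphere bundle of the universal cover. So we may assume that $Q$ is simply connected. Cohomology has integer coefficients unless stated otherwise.

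By (Q2), $C\ne\mathfrak t^*$. By (Q1) and Proposition 3.1, $Q$ has the cohomology ring of a CROSS.

Write $Y=Z/K$ as in (Q2). Since $n\ge4$, we have $\pi_1(Y)=0$ and $\pi_2(Y)=\pi_2(Q)=H_2(Q)$. So either $K$ is trivial, or $K$ is a circle and $H^*(Q)\cong H^*(\mathbb{CP}^m)$ with $n=2m$, $m\ge2$.

The Gysin sequence of $Y\to Q$ shows that $\pi^*$ induces isomorphisms
$$H^j(Q)\cong H^j(Y)\quad(j\le n-2),\qquad H^n(Q)/\chi(Q)\cong H^n(Y).\tag{5}$$
If $K$ is trivial, then $Y=\mathbb C^n\setminus0$, so (5) forces $\chi(Q)=\pm1$. But a CROSS has Euler characteristic $0$ or at least $2$. Thus $K$ is a circle acting on $\mathbb C^{2m+1}$.

**The weights.** No weight of $K$ is zero, since otherwise $Z$ would contain fixed points. Both signs occur, since $Z\neq\emptyset$. Write the weights as
$$a_1,\dots,a_r,\ -b_1,\dots,-b_s,\qquad a_i,b_j>0,\quad r+s=2m+1.$$
Reversing the circle if necessary, assume $r\le m<s$. Then
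$$Z=\Big\{\sum a_i|z_i|^2=\sum b_j|z'_j|^2>0\Big\}\cong\mathbb R_+\times S^{2r-1}\times S^{2s-1}.$$
A point whose only nonzero coordinates are $z_i$ and $z'_j$ has stabilizer of order $\gcd(a_i,b_j)$. Hence $\gcd(a_i,b_j)=1$.

**Cohomology.** Since $K$ acts freely, $Y$ is homotopy equivalent to $(S^{2r-1}\times S^{2s-1})\times_KEK$. This is an oriented $S^{2s-1}$-bundle over $B=S^{2r-1}\times_KEK$. So $H^j(B)\cong H^j(Y)$ for $j\le2s-2$, and in particular for $j\le2m$. The Gysin sequence of $B\to BK$ gives
$$H^*(B)=\mathbb Z[x]/(a_1\cdots a_r\,x^r),\qquad\deg x=2.$$
Thus $H^{2r}(Y)$ is finite. By (5), $H^{2j}(Y)=\mathbb Z$ for $0\le j<m$ and $H^{2m}(Y)=\mathbb Z/(m+1)$. Hence
$$r=m,\qquad s=m+1,\qquad a_1\cdots a_m=m+1.$$
Moreover, $x^j$ generates $H^{2j}(Y)$ for $j\le m$, and $x=\pi^*\bar x$ for a generator $\bar x$ of $H^2(Q)$.

**Chern classes.** Since $Y$ is a symplectic quotient by a circle, the bundle $Z\times_K\mathbb C^{2m+1}$ is isomorphic to $TY\oplus\underline{\mathbb C}$. So, in the notation of Lemma 5.1, $c(TY)=P(x)$ for a suitable choice of the sign of $x$.

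On the other hand, $TY\cong\pi^*(TQ\otimes\mathbb C)$. The odd Chern classes of $TQ\otimes\mathbb C$ are $2$-torsion, so they vanish in the torsion-free ring $H^*(Q)$. Since $x^j$ has infinite order for $j<m$, the polynomial $P$ has no terms of odd degree less than $m$.

Lemma 5.1 now leaves two cases. In both we use
$$\pi^*p_1(Q)=-c_2(TY)=\tfrac12\Big(\sum a_i^2+\sum b_j^2\Big)x^2.$$

*If $m=2$,* this class is $8x^2$, which is nonzero in $H^4(Y)=\mathbb Z/3$. But $p_1(Q)$ is divisible by $3$, by the signature theorem. This is a contradiction.

*If $m=3$,* this class is $15x^2$, so $p_1(Q)=15\bar x^2$ by (5). Since $Sq^2(\bar x^2)=0$, the second Wu class of the closed simply connected $6$-manifold $Q$ vanishes. Hence $w_2(Q)=0$, and $p_1(Q)\equiv w_2(Q)^2=0\pmod2$. This is again a contradiction. ∎

## 6. Proof of Theorem A

Suppose the geodesic flow is toric integrable. The free orbits are Lagrangian, and $X_H$ is $\omega$-orthogonal to them because $H$ is invariant. So $X_H$ is tangent to them, and $\varphi^t(y)\in T\cdot y$ on a dense set. Since $T$ is compact, this holds everywhere. Thus the action carries the flow.

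If $n\ge4$, Theorem B excludes the second alternative of Theorem C, so $Q$ is a flat torus. If $n\le3$, the list follows from [LT, Corollary 1], quoted in the introduction, because homeomorphic manifolds of these dimensions are diffeomorphic.

Conversely, all the listed manifolds are known examples [LT, §1]. On a flat torus, use translations. On the round $S^2$, $\mathbb{RP}^2$ or a lens space, use the periodic geodesic flow together with an $(n-1)$-torus of isometries, and divide by the finite kernel. ∎

## 7. Proof of Theorem D

Call the connected components of the fibres of $F$ *leaves*. They are compact, because $H$ is a component of $F$. We use the normal form for elliptic singularities of Eliasson [E] and Dufour–Molino [DM]; see also [MZ, Theorem 2.1].

**(Q6)** The leaves are the orbits of the joint Hamiltonian flow of $F$. Each leaf has a connected open neighbourhood $O$ with a symplectic action of an $n$-torus whose orbits are leaves. The action is free on the set $R$ of regular points of $F$, which is the union of the $n$-dimensional leaves. The complement of $R$ is locally a finite union of submanifolds of codimension two.

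**Step 1: a local system.** Over $R$ we have the Liouville–Arnold period lattice. Its local sections are the Hamiltonian vector fields of functions of $F$ whose time-one maps are the identity. Let $\mathcal P$ be the sheaf of smooth vector fields on $Y$ that restrict over $R$ to sections of this lattice.

On a neighbourhood $O$ as in (Q6), the integral generators of the action give exactly the period lattice over $O\cap R$. Also, $R$ meets every connected open set in a connected dense subset. It follows that $\mathcal P|_O$ is the constant sheaf of these generators. So $\mathcal P$ is locally constant, with fibre $\mathbb Z^n$.

Dilations permute the leaves and rescale $\omega$, so they preserve $\mathcal P$. Since $\mathbb R_+$ is connected and the lattice is discrete, every local section commutes with the generator of dilations. Hence every local section preserves $\lambda$.

It remains to prove that $\mathcal P$ has trivial monodromy. Its global sections will then generate a homogeneous action of an $n$-torus preserving $H$.

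**Step 2: the monodromy is finite.** Let $Q'\to Q$ be the regular cover corresponding to the kernel of the monodromy $\pi_1(Q)=\pi_1(Y)\to GL(n,\mathbb Z)$, and let $\Gamma$ be its deck group. Orbit loops of the local actions lie in sets on which $\mathcal P$ is constant, so their lifts are closed. By Lemma 4.1, $Q'$ is compact and $\Gamma$ is finite.

The pullback of $\mathcal P$ to $Y'=T^*Q'\setminus0$ is constant. Its sections generate a homogeneous action of an $n$-torus $T$, which carries the geodesic flow of $Q'$. Let $\Phi$ and $C$ be its moment map and cone. By construction $\Gamma$ acts faithfully on $\mathfrak t$. Since $\Gamma$ preserves $\lambda$, the map $\Phi$ is $\Gamma$-equivariant.

**Step 3: every $\gamma\in\Gamma\setminus\{1\}$ fixes a nonzero interior point of $C$.** By (Q1) the cone $C$ is convex. It has nonempty interior, because there are free orbits.

If $C\ne\mathfrak t^*$, average an interior point over $\Gamma$. By convexity the average is an interior point. It is nonzero, because $0$ is not an interior point of $C$.

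If $C=\mathfrak t^*$, then $Q'$ is a flat torus by Proposition 4.4. Write $Y'=Q'\times(\mathbb R^n\setminus0)$. For a dense set of $p$, the flow lines are dense in $Q'\times\{p\}$. So the first integral $\Phi$ depends only on $p$. The isometry $\gamma$ of $Q'$ has no fixed point, so its linear part has eigenvalue $1$ and fixes some $p\neq0$. Then $\gamma$ fixes $\Phi(p)\ne0$.

**Step 4: $\Gamma$ is trivial.** Suppose $\gamma\neq1$, and let $a$ be a fixed point given by Step 3. By (Q2), $\Phi$ is a principal $T$-bundle over a neighbourhood of $a$. The pullback $F'$ of $F$ to $Y'$ is $T$-invariant, so over this neighbourhood $F'=G\circ\Phi$ with $G$ smooth.

The orbit $\Phi^{-1}(a)$ is $n$-dimensional, so it consists of regular points of $F'$. Hence $G$ is a local diffeomorphism at $a$. Since $F'\circ\gamma=F'$, we have $G(\gamma b)=G(b)$, and therefore $\gamma b=b$, for all $b$ near $a$. So $\gamma$ acts trivially on $\mathfrak t^*$, which contradicts faithfulness. ∎
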